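\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Fib}{\mathbf{Fib}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\op}{\mathit{op}}
\newcommand{\comma}{A\mathbin{\downarrow}q}

\begin{document}

\title{Hofmann--Streicher lifting by uncurrying}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2025, Slattery and Sterling proved that composition with a fibration, regarded as a 2-functor between 2-categories of fibred categories, has a right pseudo-adjoint. They used this adjoint to make Hofmann--Streicher lifting relative to a base. We give a short, elementary proof of their theorem, including the explicit formula for the adjoint. A fibred functor from $E$ into the proposed adjoint is uncurried to a functor on a comma category, and the cleaving of $E$ then retracts that comma category onto $E$. The proof needs no adjoint functor theorem, no comonadicity theorem and no axiom of choice.
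\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every universe of sets gives rise to a universe of presheaves. Hofmann and Streicher~\cite{HS} showed how in 1997: over an object $a$ of a small category $A$, an element of their universe is a presheaf of small sets on the slice $A/a$. The role of the slices became clear in stages.
\begin{itemize}
\item In 2007, Weber~\cite{Weber} reached the same formula through a 2-adjunction between categories and strict presheaves of categories.
\item Awodey~\cite{Awodey} later derived the universe from the functor $D\mapsto\Cat(A/-,D)$, which is right adjoint to the category of elements.
\item In 2025, Slattery and Sterling~\cite{SS} replaced presheaves by fibred categories, and $A\to\mathbf 1$ by an arbitrary fibration, so that lifting can be iterated.
\end{itemize}
The main result of the last work is the following.
\begin{quote}\itshape
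For any fibration $p\colon A\to B$, the 2-functor $\Sigma_p\colon\Fib_A\to\Fib_B$ given by composition with $p$ has a right pseudo-adjoint $\Delta_p$. The fibre of $\Delta_pF$ over $a$ is the category $\Fib_B(\Sigma_p(A/a),F)$.
\end{quote}

\subsection{Existing proofs of the adjunction}
Slattery and Sterling give two proofs. The first \cite[\S3]{SS} combines a biadjoint lifting theorem of Lucatelli Nunes~\cite{Nunes}, the comonadicity theorem of Emmenegger, Mesiti, Rosolini and Streicher~\cite{EMRS}, and the bicategorical completeness of $\Fib_A$. It gives existence but not the formula. The second \cite[\S4]{SS} builds the two transposes by hand and checks their functoriality, naturality and preservation of cartesian arrows one at a time. It then treats fullness, faithfulness and essential surjectivity separately.

A higher-categorical analogue of the existence statement can also be extracted from Abell\'an, Haugseng and Martini~\cite[\S4.6]{AHM}. They construct right adjoints to the passage from fibrations to partial fibrations, using a theory of decorated $(\infty,2)$-categories.

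\subsection{Comma categories and marked arrows}
The ideas we use have a long history. That a cleaving of $q\colon E\to A$ amounts to a right adjoint over $A$ to the inclusion $E\to\comma$ is Chevalley's criterion; see Gray~\cite{Gray} and Street~\cite{Street}. Emmenegger et al.~\cite{EMRS} obtain cofree fibrations from a right adjoint to this comma construction, and our uncurrying lemma is a marked variant of their adjunction. Gepner, Haugseng and Nikolaus~\cite{GHN} use the same comma construction to exhibit total $\infty$-categories as (op)lax colimits, which corresponds to the case $B=\mathbf 1$. The bookkeeping of cartesian arrows by markings comes from Lurie~\cite[\S3.1]{Lurie}, and Shah~\cite[\S2]{Shah} constructs right adjoints from marked spans. We assume none of these results.

\subsection{Our contributions}
The theorem and the formula for $\Delta_p$ belong to Slattery and Sterling. Our contribution is a proof that reduces both to two elementary lemmas. For a fibration $q\colon E\to A$ we mark certain arrows of $\comma$ and factor the transpose as
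\[
\Fib_A(E,\Delta_pF)\;\cong\;[\comma,F]\;\simeq\;\Fib_B(\Sigma_pE,F).
\]
The middle category consists of the functors over $B$ that send marked arrows to cartesian ones. The isomorphism is uncurrying, and it does not involve the cleaving of $E$. The equivalence comes from the cleaving, and it does not involve $\Delta_p$. Once these are separated, the first step rests on one factorisation of arrows and the second on one commuting square.

\section{Technical overview}

This section fixes notation and defines the two 2-functors. The adjunction is proved in \S\ref{sec:proof}.

\subsection{Fibred and marked categories}
Categories are small relative to a fixed universe. As in~\cite{SS}, fibrations are cloven but need not be split. We write $f^\dagger e\colon f^*e\to e$ for the chosen cartesian lift of $f$ at $e$. The 1-cells of $\Fib_C$ are the \emph{fibred functors}: functors strictly over $C$ that preserve cartesian arrows, though not necessarily the chosen ones. Its 2-cells are the vertical natural transformations. We use two immediate consequences of the definition of a cartesian arrow.
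\begin{itemize}
\item[(F1)] Isomorphisms are cartesian. If $h$ is cartesian, then $h\circ g$ is cartesian if and only if $g$ is.
\item[(F2)] A vertical arrow is cartesian if and only if it is invertible.
\end{itemize}

A \emph{marked category over $B$} is a category over $B$ with a distinguished class of arrows. A \emph{marked functor} is a functor over $B$ that preserves these arrows. We write $[X,Y]$ for the category of marked functors $X\to Y$ and vertical natural transformations. A fibred category over $B$ is always marked by its cartesian arrows, so that $[F',F]=\Fib_B(F',F)$.

\subsection{Oplax sum and base change}
Fix a fibration $p\colon A\to B$. The next lemma is standard; see Streicher~\cite[\S4]{Streicher}.

\begin{lem}\label{lem:composite}
If $q\colon E\to A$ is a fibration, then so is $pq$. An arrow $g$ of $E$ is $pq$-cartesian if and only if $g$ is $q$-cartesian and $qg$ is $p$-cartesian.
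\end{lem}
\begin{proof}
If $g$ has the latter two properties, then a factorisation problem for $g$ over $B$ is solved uniquely, first in $A$ and then in $E$. So $g$ is $pq$-cartesian. Lifting along $p$ and then along $q$ produces such arrows, and thus cleaves $pq$. Any $pq$-cartesian arrow is one of these lifts precomposed with an isomorphism, so it has both properties by (F1).
\end{proof}

Hence composition with $p$ is a 2-functor $\Sigma_p\colon\Fib_A\to\Fib_B$, the \emph{oplax sum}. Every arrow of a slice $A/a$ is cartesian over $A$, so an arrow $u\colon fu\to f$ of $\Sigma_p(A/a)$ is cartesian exactly when $u$ is $p$-cartesian. For $v\colon a\to a'$, we write $v_!\colon A/a\to A/a'$ for postcomposition with $v$.

\begin{con}[Oplax base change, after~\cite{SS}]\label{con:delta}
For $F\in\Fib_B$, let $\Delta_pF$ be the Grothendieck construction of the strict functor
\[
A^{\op}\to\Cat,\qquad a\mapsto\Fib_B(\Sigma_p(A/a),F).
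\]
An object over $a$ is a fibred functor $x\colon\Sigma_p(A/a)\to F$. An arrow $x\to x'$ over $v$ is a vertical natural transformation $\xi\colon x\Rightarrow x'v_!$. Its composite with a further arrow $\xi'$ has components $\xi'_{vf}\circ\xi_f$.

The identity transformations form a split cleaving. By (F1) and (F2), an arrow $\xi$ is therefore cartesian exactly when all its components are invertible. The 1-cells and 2-cells of $\Fib_B$ act by postcomposition, which makes $\Delta_p\colon\Fib_B\to\Fib_A$ a strict 2-functor.
\end{con}

The two 2-functors are called $\Sigma_p^{\mathit{opl}}$ and $\Delta_p^{\mathit{opl}}$ in~\cite{SS}. As there, a pseudo-adjunction means a pseudo-natural family of equivalences between hom-categories.

\section{Proof of the pseudo-adjunction}\label{sec:proof}

Fix a fibration $q\colon E\to A$ and a fibred category $F$ over $B$.

\subsection{Uncurrying}

\begin{con}[The marked comma category]
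An object of $\comma$ is a pair $(f,e)$ with $e\in E$ and $f\colon a\to qe$. An arrow $(u,g)\colon(f,e)\to(f',e')$ consists of $u\colon a\to a'$ and $g\colon e\to e'$ such that $f'u=q(g)f$. We place $\comma$ over $B$ by $(u,g)\mapsto pu$, and we \emph{mark} $(u,g)$ when $u$ is $p$-cartesian and $g$ is $q$-cartesian.
\end{con}

Every arrow $(u,g)$ factors as
\begin{equation}\label{eq:factor}
(f,e)\xrightarrow{\;(1,g)\;}(q(g)f,e')=(f'u,e')\xrightarrow{\;(u,1)\;}(f',e'),
\end{equation}
and both factors are marked if $(u,g)$ is. We write $\psi_e$ and $\psi_g$ for the values of a functor $\psi\colon E\to\Delta_pF$.

\begin{lem}[Uncurrying]\label{lem:uncurry}
The formulas
\begin{equation}\label{eq:uncurry}
\bar\psi(f,e)=\psi_e(f),\qquad \bar\psi(u,g)=\psi_{e'}(u)\circ(\psi_g)_f
\end{equation}
define an isomorphism of categories $\Fib_A(E,\Delta_pF)\cong[\comma,F]$.
\end{lem}

\begin{proof}
\emph{Functors.} Set aside for the moment all conditions on cartesian arrows. Then $\psi$ consists of functors $\psi_e\colon A/qe\to F$ over $B$ and vertical natural transformations $\psi_g\colon\psi_e\Rightarrow\psi_{e'}(qg)_!$, subject to
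\[
\psi_{1_e}=1,\qquad(\psi_{g'g})_f=(\psi_{g'})_{q(g)f}\circ(\psi_g)_f .
\]
The assignment $\bar\psi$ lies over $B$ and preserves identities. It preserves composites by naturality of $\psi_{g'}$ and the equation $f'u=q(g)f$:
\begin{align*}
\bar\psi(u',g')\circ\bar\psi(u,g)
&=\psi_{e''}(u')\circ(\psi_{g'})_{f'}\circ\psi_{e'}(u)\circ(\psi_g)_f\\
&=\psi_{e''}(u')\circ\psi_{e''}(u)\circ(\psi_{g'})_{f'u}\circ(\psi_g)_f
 =\bar\psi(u'u,g'g).
\end{align*}
Conversely, a functor $\Psi\colon\comma\to F$ over $B$ gives such data by $\psi_e=\Psi(-,e)$ and $(\psi_g)_f=\Psi(1,g)$. Here $\psi_g$ is natural because $(1,g)(u,1)=(u,g)=(u,1)(1,g)$, and the other laws are instances of the functoriality of $\Psi$. The two passages are mutually inverse by~\eqref{eq:factor}.

\emph{Cartesian arrows.} The functors $\psi_e$ are all fibred exactly when $\bar\psi$ sends the marked arrows $(u,1)$ to cartesian arrows. By Construction~\ref{con:delta} and (F2), $\psi$ then preserves cartesian arrows exactly when $\bar\psi$ sends the marked arrows $(1,g)$ to cartesian arrows. By~\eqref{eq:factor}, these two conditions together say that $\bar\psi$ is marked.

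\emph{Transformations.} A 2-cell $\psi\Rightarrow\chi$ is a family of vertical arrows $\psi_e(f)\to\chi_e(f)$ that is natural in $f$ and in $e$, that is, natural for the arrows $(u,1)$ and $(1,g)$. By~\eqref{eq:factor}, this is a vertical natural transformation $\bar\psi\Rightarrow\bar\chi$. Composition is componentwise on both sides.
\end{proof}

\subsection{Retracting the comma category}
Define $i\colon\Sigma_pE\to\comma$ by $ie=(1_{qe},e)$ and $ig=(qg,g)$. It is a marked functor by Lemma~\ref{lem:composite}.

\begin{lem}[Retraction]\label{lem:retract}
The assignment $r(f,e)=f^*e$ extends to a marked functor $r\colon\comma\to\Sigma_pE$. Precomposition with $i$ and precomposition with $r$ are mutually pseudo-inverse equivalences $[\comma,F]\simeq[\Sigma_pE,F]$.
\end{lem}

\begin{proof}
For $t=(f,e)$, put $\lambda_t=f^\dagger e\colon rt\to e$. Given $(u,g)\colon t\to t'$, the arrow $g\lambda_t$ lies over $q(g)f=f'u$. So there is a unique arrow $r(u,g)$ over $u$ with
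\begin{equation}\label{eq:square}
\lambda_{t'}\circ r(u,g)=g\circ\lambda_t .
\end{equation}
Uniqueness makes $r$ a functor over $B$. If $(u,g)$ is marked, then $r(u,g)$ is $q$-cartesian by~\eqref{eq:square} and (F1), and it lies over the $p$-cartesian arrow $u$. Hence $r$ is marked.

Now consider the arrows
\[
\alpha_e=\lambda_{ie}\colon rie\to e,\qquad\beta_t=(1,\lambda_t)\colon irt\to t .
\]
Naturality of $\alpha$ at $g$ is~\eqref{eq:square} for $(qg,g)$. Naturality of $\beta$ at $(u,g)$ reads $(u,\lambda_{t'}\circ r(u,g))=(u,g\circ\lambda_t)$, which is~\eqref{eq:square} again.

The components of $\alpha$ and $\beta$ are vertical and marked, so by (F2) every marked functor into $F$ inverts them. For $\phi\in[\Sigma_pE,F]$ and $\Psi\in[\comma,F]$ we thus have isomorphisms
\[
\phi\alpha\colon\phi ri\cong\phi,\qquad\Psi\beta\colon\Psi ir\cong\Psi,
\]
which are natural in $\phi$ and $\Psi$ by the interchange law.
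\end{proof}

\subsection{The transpose}

\begin{thm}[Slattery--Sterling]\label{thm:main}
For every fibration $p\colon A\to B$, the 2-functor $\Delta_p$ is right pseudo-adjoint to $\Sigma_p$. More precisely, $\psi^\sharp=\bar\psi\circ i$ defines equivalences
\[
\sharp\colon\Fib_A(E,\Delta_pF)\longrightarrow\Fib_B(\Sigma_pE,F)
\]
that are strictly 2-natural in $E$ and $F$. A pseudo-inverse sends $\phi$ to the fibred functor $\phi^\flat$ obtained by currying $\phi r$, so that $\phi^\flat_e(f)=\phi(f^*e)$.
\end{thm}

\begin{proof}
Lemmas~\ref{lem:uncurry} and~\ref{lem:retract} show that $\sharp$ is an equivalence with the stated pseudo-inverse.

For naturality, let $\varepsilon_F=(1_{\Delta_pF})^\sharp\colon\Sigma_p\Delta_pF\to F$. For $\xi\colon x\to x'$ over $v\colon a\to a'$, formula~\eqref{eq:uncurry} gives
\[
\varepsilon_F(x)=x(1_a),\qquad\varepsilon_F(\xi)=x'(v\colon v\to1_{a'})\circ\xi_{1_a}.
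\]
Comparison with~\eqref{eq:uncurry} shows that $\sharp=\varepsilon_F\circ\Sigma_p(-)$ on both functors and transformations, so $\sharp$ is 2-natural in $E$. Since $\Delta_p$ acts by postcomposition, the displayed formulas also give $\varepsilon_{F'}\circ\Sigma_p\Delta_pk=k\circ\varepsilon_F$ for each 1-cell or 2-cell $k$ from $F$ to $F'$. So $\sharp$ is 2-natural in $F$.
\end{proof}

The functors $\sharp$ and $\flat$ are the transposes of~\cite[\S4.2]{SS}. No choices were made beyond the given cleavings.

\begin{exa}\label{exa:arrow}
Let $A=\{0\to1\}$, $B=\mathbf 1$ and $q=1_A$. Then $\comma$ is a chain of two arrows, of which only the first is marked, and $i$ picks out their composite. A fibred functor $A\to\Delta_pF$ is thus a composable pair in $F$ whose first arrow is invertible, and $\sharp$ composes the pair. Arbitrary functors $A\to\Delta_pF$ over $A$ correspond to arbitrary composable pairs. For $F=\{0\to1\}$ these form a poset with four elements, whereas $\Cat(A,F)$ has three. So the restriction to fibred functors is essential.
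\end{exa}

\begin{rem}
The proofs of fullness and faithfulness in~\cite[\S4.2]{SS} treat the arrow $f\to1_a$ of $\Sigma_p(A/a)$ as cartesian for every $f$. By Lemma~\ref{lem:composite}, this holds only when $f$ is $p$-cartesian. Our proof avoids that step by using the arrows $(1,f^\dagger e)$, which are marked for every $f$.
\end{rem}

\section{Lifting along a fibration}

Let $(-)^{\op}$ denote the fibrewise opposite. The relative Hofmann--Streicher lifting of $F$ along $p$ is defined in~\cite[\S5]{SS} to be $(\Delta_p(F^{\op}))^{\op}$. Conjugating Theorem~\ref{thm:main} by $(-)^{\op}$ shows that it is right pseudo-adjoint to $E\mapsto(\Sigma_p(E^{\op}))^{\op}$. When $B=\mathbf 1$, its fibre over $a$ is
\[
\Cat(A/a,F^{\op})^{\op}\cong\Cat((A/a)^{\op},F),
\]
which is Hofmann and Streicher's formula when $F$ is a category of small sets. For a further fibration $p'\colon A'\to A$ we have $\Sigma_p\Sigma_{p'}=\Sigma_{pp'}$. Uniqueness of pseudo-adjoints gives $\Delta_{p'}\Delta_p\simeq\Delta_{pp'}$, so lifting in stages agrees with lifting at once.

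\section{Conclusions}

\subsection{Relationship to saturation}
Slattery and Sterling~\cite[\S7.1]{SS} compare their adjunction with a two-dimensional form of the saturation adjunction of Fiore, Cattani and Winskel~\cite{FCW}, and find that the two differ. Our proof covers both.

Let $p\colon A\to B$ be any functor, and let $M$ be a class of arrows of $A$ containing the identities. For $E\in\Fib_A$, write $E_M$ for $E$ placed over $B$ and marked by its cartesian arrows lying over $M$. Let $F$ be any category over $B$, marked by its cartesian arrows. Define $\Delta_{p,M}F$ to be the Grothendieck construction of $a\mapsto[(A/a)_M,F]$.

\begin{obs}
There is an equivalence $\Fib_A(E,\Delta_{p,M}F)\simeq[E_M,F]$.
\end{obs}
\begin{proof}
Repeat Lemmas~\ref{lem:uncurry} and~\ref{lem:retract} with ``in $M$'' in place of ``$p$-cartesian'', using the definition of $E_M$ in place of Lemma~\ref{lem:composite}. The only property of $p$-cartesian arrows that the lemmas use is that they include the identities. The only properties of $F$ that they use are (F1) and (F2).
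\end{proof}

For fibrations $p$ and $F$, taking $M$ to be the $p$-cartesian arrows recovers the equivalence of Theorem~\ref{thm:main}. If $M$ consists of the identities alone, the marked arrows of $E_M$ are vertical isomorphisms, so $[E_M,F]=(\Cat/B)(E,F)$ and we recover saturation. This dependence on a class $M$ parallels the partial fibrations of~\cite{AHM}.

\subsection{Relationship to the bifibration of fibrations}
The extended version~\cite[\S6]{SS} adds the assertion that $\Delta_p$ supplies cartesian lifts in a certain 2-category of fibrations. We do not reprove that assertion, which appears to need an amendment. The 1-cells of that 2-category allow arbitrary functors between total categories. In Example~\ref{exa:arrow}, a cartesian 1-cell $\Delta_pF\to F$ would therefore make the category of 1-cells $A\to\Delta_pF$ over $1_A$ equivalent to $\Cat(A,F)$. With $F=\{0\to1\}$, the former has at least four isomorphism classes and the latter has three.

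The expected statement does hold for fibred functors. Take as base the 1-category of categories and fibrations, and define the category of 1-cells $E\to F$ over $p$ to be $\Fib_B(\Sigma_pE,F)$. Then the identity of $\Sigma_pE$ is an opcartesian lift of $p$ by definition. The evaluation $\varepsilon_F$ is a cartesian lift up to equivalence: for every fibration $p'\colon A'\to A$ and every $E'\in\Fib_{A'}$, Theorem~\ref{thm:main} says that composition with $\varepsilon_F$ is an equivalence
\[
\Fib_A(\Sigma_{p'}E',\Delta_pF)\simeq\Fib_B(\Sigma_{pp'}E',F).
\]

\end{document}
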